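\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\V}{\mathcal{V}_J}

\title[Anti-invariant cohomology and integrability]{Anti-Invariant Cohomology and Integrability of Compact Almost Complex Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
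We construct non-integrable almost complex structures on compact $4$-manifolds whose anti-invariant cohomology has arbitrarily large dimension $h^-_J$. This disproves the conjecture of Dr\u{a}ghici, Li and Zhang that $h^-_J\geq 3$ forces integrability. We then prove a substitute for the conjecture: if $h^-_J\geq 6$, then almost every point at which the Nijenhuis tensor is non-zero lies on an embedded $J$-holomorphic torus of self-intersection zero. An example on a surface of general type shows that the number $6$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}
On a compact complex surface every holomorphic $2$-form is closed, and the real parts of these forms span a subspace of dimension $2p_g$ of the de Rham cohomology. This subspace has a counterpart on any almost complex manifold $(M,J)$. A real $2$-form $\alpha$ is called {\em anti-invariant} if $\alpha(J\cdot,J\cdot)=-\alpha$, and Li and Zhang \cite{LZ} defined $H^-_J(M)$ to be the group of classes represented by closed anti-invariant forms. We write $h^-_J$ for the dimension of the space of such forms. On a compact $4$-manifold it equals $\dim H^-_J(M)$, see \cite{DLZ1}.

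Closed anti-invariant forms solve an overdetermined system, and Tan, Wang, Zhang and Zhu \cite{TWZZ} proved that $h^-_J=0$ for generic $J$ on a compact $4$-manifold. Dr\u{a}ghici, Li and Zhang \cite{DLZ2} found non-integrable structures with $h^-_J=2$ on tori and K3 surfaces. They also showed that $h^-_J\leq 2$ whenever $J$ shares an orientation and a compatible metric with a complex structure other than $\pm J$. They proposed the following.
\vskip.1truecm\noindent
{\bf Conjecture} (\cite[Conjecture 2.5]{DLZ2}). {\em Every almost complex structure with $h^-_J\geq 3$ on a compact $4$-manifold is integrable.}
\vskip.1truecm\noindent
Hind and Tomassini \cite{HT} showed that the analogous statement fails on open manifolds: their main theorem gives a non-integrable almost K\"ahler structure on $\R^4$ with $h^-_J=\infty$. They also produced compact examples with large $h^-_J$ in dimension $6$, and with $h^-_J=2$ in dimension $4$. A proof of the Conjecture for almost K\"ahler structures was proposed in the preprint \cite{LU}. Our examples contradict that statement, and Remark \ref{LUremark} identifies a step which fails. For related work see \cite{ATZ,BZ,TWZ}.

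In this paper we show that the Conjecture is false, and we prove a sharp statement that replaces it. We begin with the counterexamples, see Theorem \ref{bundles} and Propositions \ref{elliptic} and \ref{local}.
\vskip.1truecm\noindent
{\bf Theorem A.} {\em There are non-integrable almost complex structures $J$
\begin{itemize}
\item on $\Sigma_g\times\T^2$, almost K\"ahler and with $h^-_J=2g$, for every genus $g\geq 1$;
\item on the simply connected elliptic surface $E(n)$, with $h^-_J=2n-2$, for every $n\geq 2$;
\item on every compact complex surface with $p_g\geq 2$, arbitrarily close to the complex structure and with $h^-_J\geq 3$.
\end{itemize}}
\vskip.1truecm\noindent
Passing to the universal cover in the first family recovers the main theorem of \cite{HT} in a stronger form: the structure on $\R^4$ is invariant under a cocompact group, and the forms are bounded (Corollary \ref{cover}).

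In the first two families the manifold is fibred by $J$-holomorphic tori. Our second result, Theorem \ref{rigidity}, says that such tori cannot be avoided. It needs no symplectic form and no analyticity.
\vskip.1truecm\noindent
{\bf Theorem B.} {\em Let $(M,J)$ be a compact connected almost complex $4$-manifold with $h^-_J\geq 6$. Then either $J$ is integrable, or the open set where the Nijenhuis tensor is non-zero is foliated by $J$-holomorphic curves, almost all of which are embedded tori of self-intersection zero. In particular, $J$ is integrable if it is tamed by a symplectic form whose class is a multiple of $c_1(M,J)$.}
\vskip.1truecm\noindent
Finally, Theorem \ref{five} shows that neither assertion holds with $5$ in place of $6$.
\vskip.1truecm\noindent
{\bf Theorem C.} {\em There is a smooth intersection of a quadric and a quartic in $\C P^4$ which carries non-integrable almost complex structures $J$ with $h^-_J=5$, tamed by a symplectic form in the class $-c_1$. They admit no embedded $J$-holomorphic torus of self-intersection zero.}
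\vskip.1truecm\noindent
Section \ref{preliminaries} collects the background. Theorems A, B and C are proved in Sections \ref{examples}, \ref{integrability} and \ref{sharp} respectively.

\section{Anti-invariant cohomology}\label{preliminaries}
Throughout, $M$ is a connected smooth $4$-manifold without boundary, oriented by a smooth almost complex structure $J$. We write $d=\mu+\del+\delbar+\mubar$, where $\mubar$ has bidegree $(-1,2)$. The operator $\mubar$ is linear over functions. On $(1,0)$-forms it is, up to a constant, the transpose of the Nijenhuis tensor $N_J$, so it vanishes exactly when $J$ is integrable. A symplectic form $\omega$ {\em tames} $J$ if $\omega(X,JX)>0$ for all $X\neq0$. If moreover $\omega$ has type $(1,1)$, then $J$ is {\em almost K\"ahler}.

We use the following known facts.
\begin{enumerate}
\item[(F1)] A closed anti-invariant form is self-dual and harmonic for any Hermitian metric. Hence it is zero if it vanishes to infinite order at one point \cite{AKS}.
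\item[(F2)] If $M$ is compact then $h^-_J\leq b^+$. If in addition $J$ is tamed then $h^-_J\leq b^+-1$, see \cite[Theorem 3.3]{DLZ1}.
\item[(F3)] The anti-invariant forms make up a rank $2$ bundle $\Lambda^-_J\subset\Lambda^2$ on which the wedge product is positive definite. Conversely, an oriented subbundle with this property determines an almost complex structure, which depends smoothly on it. Equivalently, a complex $2$-form $\Omega$ with $\Omega\wedge\Omega=0$ and $\Omega\wedge\overline\Omega>0$ has type $(2,0)$ for a unique $J$. See \cite{D}.
\end{enumerate}

Each anti-invariant form is the real part of a unique $(2,0)$-form. Thus $h^-_J$ is the dimension of the real vector space
$$
\V=\{\Psi\in\Omega^{2,0}_J(M)\ \vert\ d\re\Psi=0\}.
$$
\begin{lemma}\label{basic}
If $\Psi\in\V$, then
\begin{equation}\label{two}
\delbar\Psi=-\overline{\mubar\Psi},\qquad d\im(\mubar\Psi)=0.
\end{equation}
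If $J$ is integrable, then $d\Psi=0$.
\end{lemma}
\begin{proof}
We have $d\Psi=\delbar\Psi+\mubar\Psi$, with summands of types $(2,1)$ and $(1,2)$. The first equation is the $(2,1)$-part of $d\Psi+d\overline\Psi=0$. It gives $d\Psi=2i\im(\mubar\Psi)$, and the other claims follow.
\end{proof}
A version of this formula for $d\Psi$ appears in \cite[Proposition 12]{LU}.

\section{Compact $4$-manifolds with arbitrarily large anti-invariant cohomology}\label{examples}
Our first construction rescales the complex structure of a torus fibre by a function on the base. Hind and Tomassini \cite[Section 5]{HT} used this device over a complex surface, with forms pulled back from the base. Here the base is a curve, and the forms are found by solving an elliptic equation on it.

Let $\Sigma_g$ be a compact Riemann surface of genus $g\geq1$, and let $M\to\Sigma_g$ be a principal $\T^2$-bundle with connection form $(\eta_1,\eta_2)$. For the trivial bundle we take $(\eta_1,\eta_2)=(ds,dt)$, where $s,t$ are the coordinates on $\T^2=\R^2/\Z^2$. Given a smooth function $f:\Sigma_g\to\R$, let $J_f$ be the almost complex structure whose $(1,0)$-forms are spanned by those of $\Sigma_g$ and by
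$$
\varphi=\eta_1+ie^f\eta_2 .
$$
\begin{theorem}\label{bundles}
If $f$ is not constant, then $J_f$ is not integrable and $h^-_{J_f}=2g$. For the trivial bundle, $J_f$ is almost K\"ahler and $2g=b^+-1$. For a non-trivial bundle, $2g=b^+$.
\end{theorem}
\begin{proof}
The forms $d\eta_j$ come from $\Sigma_g$, so they have type $(1,1)$. Since $2ie^f\eta_2=\varphi-\overline\varphi$, we get $\mubar\varphi=-\frac12\delbar f\wedge\overline\varphi$, which is not identically zero.

For a real $1$-form $a$ on $\Sigma_g$, the form $a+i{*a}$ has type $(1,0)$. Hence
$$
\alpha_a=\re\big((a+i{*a})\wedge\varphi\big)=a\wedge\eta_1-e^f{*a}\wedge\eta_2
$$
is anti-invariant. As $\Sigma_g$ has no non-zero $3$-forms, $\alpha_a$ is closed provided that
\begin{equation}\label{conductivity}
da=0,\qquad d(e^f{*a})=0.
\end{equation}
The operator $\psi\mapsto *d(e^f{*d\psi})$ on functions is elliptic and self-adjoint, and its kernel consists of the constants. Its image therefore consists of the functions of integral zero. So for every closed $1$-form $a_0$ there is a $\psi$ such that $a=a_0+d\psi$ solves \eqref{conductivity}. Since $a\mapsto\alpha_a$ is injective, $h^-_{J_f}\geq b_1(\Sigma_g)=2g$.

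For the trivial bundle $b^+=2g+1$, and the sum of $ds\wedge dt$ and an area form of $\Sigma_g$ is a closed positive $(1,1)$-form. For a non-trivial bundle $b_1=2g+1$, while the Euler characteristic and the signature vanish, so $b^+=2g$. In both cases (F2) gives $h^-_{J_f}\leq 2g$.
\end{proof}

\begin{cor}\label{cover}
There is a non-integrable almost K\"ahler structure on $\R^4$, invariant under a cocompact group, for which the space of bounded closed anti-invariant forms is infinite dimensional.
\end{cor}
\begin{proof}
Lift $J_f$ and its metric to the universal cover of $\Sigma_2\times\T^2$. The surface $\Sigma_2$ has unramified covers $\Sigma_g$ of every genus $g\geq2$. Theorem \ref{bundles}, applied to the pull-back of $f$, gives $2g$ independent forms on $\Sigma_g\times\T^2$, and their lifts are bounded.
\end{proof}

\begin{rem}\label{LUremark}
For $g\geq 2$, Theorem \ref{bundles} contradicts \cite[Theorem 1]{LU}. The proof there rests on \cite[Proposition 14]{LU}, which implies that at a point where $N_J\neq0$ the values of all closed anti-invariant forms lie on one real line. This can be tested by hand. Take $\Sigma_1\times\T^2$, with coordinate $x+iy$ on $\Sigma_1$, and $f=f(x)$. The anti-invariant forms
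$$
dy\wedge ds+e^{f}dx\wedge dt,\qquad e^{-f}dx\wedge ds-dy\wedge dt
$$
are closed and independent at every point, whereas $N_{J_f}\neq0$ wherever $f'\neq0$.
\end{rem}

We turn to simply connected examples. Let $\pi:E(n)\to\C P^1$ be a relatively minimal elliptic surface with a section and with holomorphic Euler characteristic $n\geq2$. It is projective and simply connected, it has $b^+=2n-1$, and its canonical bundle is $\pi^*\mathcal O(n-2)$, see \cite{FM}.
\begin{prop}\label{elliptic}
The complex structure of $E(n)$ is a smooth limit of non-integrable almost complex structures with $h^-_J=2n-2$.
\end{prop}
\begin{proof}
Over a small disc $D$ of regular values, with coordinate $z$, we may identify $\pi^{-1}(D)$ with $D\times\T^2$ so that $z$ and $s+\tau_0(z)t$ are local holomorphic coordinates. Here $\tau_0$ is holomorphic and $\im\tau_0>0$. The holomorphic $2$-form $dz\wedge(ds+\tau_0dt)$ is the pull-back of a holomorphic frame $e$ of $\mathcal O(n-2)$ over $D$.

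Fix $0\neq\chi\in C^\infty_c(D)$ and put $\tau=\tau_0+\varepsilon\chi$, with $\varepsilon\neq0$ small. Define $J$ over $D$ by the $(1,0)$-coframe $dz$, $ds+\tau dt$, and keep the complex structure elsewhere. Since $\tau_{\bar z}\not\equiv0$, the structure $J$ is not integrable.

Let $\xi$ be a smooth section of $\mathcal O(n-2)$, with $\xi=we$ on $D$. It defines a smooth $(2,0)$-form $\Psi$, equal to $w\,dz\wedge(ds+\tau dt)$ over $D$ and to $\pi^*\xi$ elsewhere. Over $D$,
$$
\re\Psi=\re(w\,dz)\wedge ds+\re(\tau w\,dz)\wedge dt .
$$
This is closed if and only if $w_{\bar z}$ and $(\tau w)_{\bar z}$ are both real, that is,
$$
w_{\bar z}+\frac{\im(\tau_{\bar z}w)}{\im\tau}=0 .
$$
Away from the support of $\chi$ it is enough that $\delbar\xi=0$. Together these equations define a real linear operator on $\mathcal O(n-2)$ which differs from $\delbar$ by a term of order zero. Its real index is $2(n-1)$ by the Riemann--Roch theorem, so $h^-_J\geq2n-2$. For small $\varepsilon$ a K\"ahler form tames $J$, and (F2) gives equality.
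\end{proof}

Three forms can be preserved without any fibration.
\begin{prop}\label{local}
The complex structure of any compact complex surface with $p_g\geq2$ is a smooth limit of non-integrable structures with $h^-_J\geq3$ which agree with it outside a small ball.
\end{prop}
\begin{proof}
Let $\Omega_1,\Omega_2$ be independent holomorphic $2$-forms. On a ball $B$ about a general point there are holomorphic coordinates $z_j=x_j+iy_j$ such that $\Omega_1=dz_1\wedge dz_2$ and $\Omega_2=z_1\Omega_1$. For a real function $0\neq\chi\in C^\infty_c(B)$, set
$$
\alpha_1=\re\Omega_1+\varepsilon\,dx_1\wedge d\chi,\quad
\alpha_2=\im\Omega_1,\quad
\alpha_3=\re\Omega_2+\varepsilon x_1\,dx_1\wedge d\chi .
$$
These global forms are closed and linearly independent, and $\alpha_3=x_1\alpha_1-y_1\alpha_2$ on $B$. For small $\varepsilon\neq0$, (F3) gives a structure $J$, unchanged off the support of $\chi$, such that $\alpha_1,\alpha_2$ span $\Lambda^-_J$ on $B$. Thus $h^-_J\geq3$.

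Suppose that $J$ is integrable. Then $\alpha_1,\alpha_2$ are the real parts of holomorphic forms $\Psi_1,\Psi_2$. We have $\Psi_2=-i\Psi_1$ off the support of $\chi$, and hence everywhere. So $\alpha_1^2=\alpha_2^2$, which means that $\chi_{x_2}=0$. This is impossible for a non-zero function of compact support.
\end{proof}

\section{Six closed anti-invariant forms and an integrability theorem}\label{integrability}
Let $U=\{N_J\neq0\}$. Near a point of $U$ choose a $(1,0)$-coframe $\theta,\varphi$ with
$$
\mubar\theta=0,\qquad\mubar\varphi=n\,\overline\theta\wedge\overline\varphi,\qquad n\neq0 .
$$
The $J$-invariant real plane field $L=\ker\theta$ on $U$ is the image of $N_J$; it has been studied by Kruglikov \cite{K}. We write elements of $\V$ as $\Psi=w\,\theta\wedge\varphi$. Then $\mubar\Psi=-nw\,\theta\wedge\overline\theta\wedge\overline\varphi$, and the second equation in \eqref{two} reads
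\begin{equation}\label{closed3}
d\big(i\theta\wedge\overline\theta\wedge\re(nw\overline\varphi)\big)=0 .
\end{equation}
The next three lemmas do not require $M$ to be compact.

\begin{lemma}\label{involutive}
Suppose that $h^-_J\geq6$. Then $L$ is involutive, and for each leaf $\ell$ there is a non-zero $\Psi\in\V$ whose $1$-jet vanishes at every point of $\ell$.
\end{lemma}
\begin{proof}
Rescale $\theta$ so that $n=1$, and let $W,Z$ be the $(1,0)$-frame dual to $\theta,\varphi$. For $\Psi\in\V$ put
$$
t=\re(Zw),\qquad q=Ww .
$$
Let $\langle w\rangle$ denote the set of linear expressions in $w,\overline w$ with smooth complex coefficients independent of $\Psi$. Define $\langle w,t\rangle$ and $\langle w,t,q\rangle$ in the same way, again allowing conjugates.

The first equation in \eqref{two} expresses $\overline Ww$ and $\overline Zw$ in terms of $w$. In \eqref{closed3} the derivatives of $w$ contribute the single term $\im(Zw)\,i\theta\wedge\overline\theta\wedge i\varphi\wedge\overline\varphi$. Therefore
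\begin{equation}\label{first}
\overline Ww,\quad \overline Zw,\quad Zw-t\quad\in\ \langle w\rangle .
\end{equation}
Write $\equiv$ for equality modulo $\langle w,t,q\rangle$. By \eqref{first} all first derivatives of $w$ are $\equiv0$, so $XYw\equiv YXw$ for all vector fields $X,Y$. For $X=\overline W$ or $X=\overline Z$ we obtain
$$
Xt\equiv XZw\equiv ZXw\equiv0,\qquad Xq\equiv WXw\equiv0 .
$$
Since $t$ is real, all its first derivatives are $\equiv0$. Hence also $Zq\equiv WZw\equiv Wt\equiv0$. In summary,
\begin{equation}\label{system}
dw\equiv0,\qquad dt\equiv0,\qquad dq\equiv(Wq)\,\theta .
\end{equation}
In particular, $Z$ and $\overline Z$ preserve $\langle w,t,q\rangle$.

Let $\kappa=\theta([\overline Z,Z])$, so that $L$ is involutive exactly when $\kappa=0$. By \eqref{first}, $Z$ and $\overline Z$ map $\langle w\rangle$ into $\langle w,t\rangle$. The identity $\overline ZZw=Z\overline Zw+[\overline Z,Z]w$ thus yields
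$$
\overline Zt-\kappa q\in\langle w,t\rangle .
$$
Applying $W$ and using \eqref{system}, we find
$$
\kappa\,Wq\equiv W\overline Zt\equiv\overline ZWt\equiv0 .
$$
Suppose that $\kappa\neq0$ on some ball. Then $Wq\equiv0$ there, so the $\R^5$-valued function $(w,t,q)$ satisfies a homogeneous linear ordinary differential equation along every path in the ball. If it vanishes at the centre, then $\Psi$ vanishes on the ball, and hence on $M$ by (F1). This gives $h^-_J\leq5$, a contradiction. So $L$ is involutive.

Now let $p\in\ell$. Since $h^-_J\geq6$, some non-zero $\Psi\in\V$ has $(w,t,q)(p)=0$. By \eqref{first} this says that its $1$-jet at $p$ is zero. By \eqref{system}, $(w,t,q)$ satisfies a homogeneous linear equation along paths tangent to $L$, so the $1$-jet is zero on all of $\ell$.
\end{proof}

Assume from now on that $h^-_J\geq6$. We work in foliated charts $D\times P\subset U$, where $D$ and $P$ are discs, $(x,y)$ are coordinates on $D$, and the plaques are the sets $\{(x,y)\}\times P$. After rescaling $\theta$, and changing the sign of $y$ if necessary,
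$$
\theta=dx+u\,dy,\qquad\im u>0,\qquad i\theta\wedge\overline\theta=2\im u\;dx\wedge dy .
$$
The $(0,1)$-part of $dy$ is a non-zero multiple of $\overline\theta$. Hence $\mubar\theta=0$ gives $\delbar u\wedge\overline\theta=0$, which says that $u$ is holomorphic on each plaque.

The next lemma is an elementary local statement about zero sets. For their general structure see \cite{BZ}.
\begin{lemma}\label{leading}
Suppose that $0\neq\Psi\in\V$ vanishes on the plaque $P_0=\{x=y=0\}$. Then there are an integer $k\geq1$ and a smooth function $a\not\equiv0$ on $P_0$ such that
\begin{equation}\label{expansion}
w=a\,(x+uy)^k+O\big((|x|+|y|)^{k+1}\big),
\end{equation}
where $u$ is evaluated on $P_0$. Moreover, every leaf is properly embedded in $U$.
\end{lemma}
\begin{proof}
Expand $w$ in powers of $(x,y)$, with coefficients in $C^\infty(P_0)$. By (F1) there is a first homogeneous term $w_k$ which is not identically zero. A multiple of $\overline W$ has the form $\del_y-u\del_x+Y$, with $Y$ tangent to the plaques. The terms of degree $k-1$ in $\overline Ww\in\langle w\rangle$ therefore give $(\del_y-u\del_x)w_k=0$. This proves \eqref{expansion}.

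Looking at a point where $a\neq0$, we see that $\Psi$ does not vanish identically on any other plaque close to $P_0$. So the plaques on which $\Psi$ vanishes form a closed discrete subset of $D$. By Lemma \ref{involutive} this applies to the plaques of any given leaf.
\end{proof}

We next introduce a global form. If $\Phi$ is a local frame of $\Lambda^{2,0}$, then $\mubar\Phi=\beta\wedge\overline\Phi$ for a unique $(1,0)$-form $\beta$. A change of frame multiplies $\beta$ by a function of modulus one. Hence
$$
\sigma=i\beta\wedge\overline\beta
$$
is a smooth $(1,1)$-form on all of $M$, and it vanishes exactly off $U$. In a foliated chart we may take $\Phi=\theta\wedge\varphi$ and $\beta=-n\theta$, so that
$$
\sigma=m\,dx\wedge dy,\qquad m=2|n|^2\im u>0 .
$$
\begin{lemma}\label{subharmonic}
If $\zeta$ is a local holomorphic coordinate on a plaque, then on that plaque
\begin{equation}\label{laplacian}
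m_{\zeta\bar\zeta}=\frac{|m_\zeta|^2}{m}+\frac{5m\,|u_\zeta|^2}{4(\im u)^2}.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that the plaque is $P_0$, that $\zeta$ is defined on all of it, and that $\varphi$ restricts to $d\zeta$ on it. Take $\Psi$ as in Lemma \ref{involutive} for the leaf containing $P_0$. Then \eqref{expansion} holds with $k\geq2$. The form
$$
\re\Psi=dx\wedge\re(w\varphi)+dy\wedge\re(uw\varphi)
$$
is closed. Together with \eqref{closed3}, this shows that
$$
\re(w\varphi),\qquad\re(uw\varphi),\qquad\re\big((\im u)\,nw\overline\varphi\big)
$$
restrict to closed $1$-forms on every plaque. Their Taylor coefficients in $(x,y)$ are therefore closed $1$-forms on $P_0$.

The coefficients of $x^k$ in the first two forms show that $a_{\bar\zeta}$ and $(ua)_{\bar\zeta}=ua_{\bar\zeta}$ are real. As $\im u>0$, the function $a$ is holomorphic. Put $F=(\im u)\,na$. The coefficients of $x^{k-j}y^j$ in the third form show that
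$$
r_j=(Fu^j)_\zeta\quad\hbox{is real for } j=0,1,2 .
$$
The Leibniz rule gives $r_2-2ur_1+u^2r_0=0$. We conjugate this identity and use $\overline u_\zeta=0$ to obtain
$$
0=r_2-2\overline ur_1+\overline u^2r_0=\big(F(u-\overline u)^2\big)_\zeta .
$$
So $(\im u)^3na$ is antiholomorphic. It follows that $\log\big((\im u)^3|n|\big)$ is harmonic away from the isolated zeros of $a$, and hence everywhere on $P_0$. Thus $\log m+5\log\im u$ is harmonic. Since $u$ is holomorphic,
$$
(\log m)_{\zeta\bar\zeta}=-5(\log\im u)_{\zeta\bar\zeta}=\frac{5|u_\zeta|^2}{4(\im u)^2},
$$
which is \eqref{laplacian}.
\end{proof}

Compactness enters at this point.
\begin{lemma}\label{invariant}
If $M$ is compact, then $m$ and $u$ are constant on plaques. Consequently the holonomy of the foliation preserves the area form $\sigma$ and the complex structure of $TM/L$.
\end{lemma}
\begin{proof}
Consider the smooth exact $4$-form $\Theta=i\,d(\delbar\sigma)$ on $M$. In a foliated chart $dx\wedge dy$ is closed and of type $(1,1)$, so $\Theta=i\,d(\delbar m)\wedge dx\wedge dy$. Only the restriction of $d(\delbar m)$ to the plaques matters here. So at the points of a plaque
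$$
\Theta=m_{\zeta\bar\zeta}\;i\,d\zeta\wedge d\overline\zeta\wedge dx\wedge dy .
$$
By \eqref{laplacian} we have $\Theta\geq0$ on $U$, and hence on its closure. Outside the closure $\sigma$ vanishes identically, and so does $\Theta$. Stokes' theorem now gives $\Theta=0$, and \eqref{laplacian} gives $m_\zeta=u_\zeta=0$.
\end{proof}

\begin{theorem}\label{rigidity}
Let $(M,J)$ be a compact connected almost complex $4$-manifold with $h^-_J\geq6$. Then the image of $N_J$ defines a foliation of $U=\{N_J\neq0\}$ by $J$-holomorphic curves, and
\begin{enumerate}
\item[(I)] the union of the non-compact leaves has measure zero;
\item[(II)] every compact leaf $\ell$ is an embedded torus with $\ell\cdot\ell=c_1(M,J)\cdot\ell=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The foliation is given by Lemma \ref{involutive}.

(I) If $U=M$, all leaves are compact by Lemma \ref{leading}. So assume that $U\neq M$. Fix a Hermitian metric, and let $\delta$ be the distance to $M\setminus U$ and $dA$ the area form of the leaves. On $U$ the volume form is $\rho^{-1}\sigma\wedge dA$, where $\rho$ is a constant multiple of $|\beta|^2$. The function $\rho$ is smooth and non-negative on $M$ and vanishes off $U$, so $\rho\leq C\delta^2$. For a leaf $\ell$ put
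$$
I(\ell)=\int_\ell\rho^{-1}dA .
$$
We show that $I$ is infinite on non-compact leaves and finite on almost every leaf.

We use the monotonicity lemma \cite[Chapter II]{Hu}: there are $c,r_0>0$ such that, for $r\leq r_0$, any $J$-holomorphic curve which contains a point $p$ and is properly embedded in the ball $B(p,r)$ has area at least $cr^2$. Let $\ell$ be non-compact. Since it is properly embedded in $U$, it contains points $p_j$ for which $\delta_j=\delta(p_j)$ satisfies $\delta_1\leq r_0$ and $\delta_{j+1}\leq\delta_j/3$. The balls $B(p_j,\delta_j/2)$ are disjoint and lie in $U$. In the $j$-th ball $\rho\leq9C\delta_j^2/4$, and $\ell$ has area at least $c\delta_j^2/4$. Each ball contributes at least $c/(9C)$, so $I(\ell)=\infty$.

Now let $T$ be a compact transversal disc in a foliated chart. For $p\in T$ let $\ell_p$ be the leaf through $p$, and let $\nu(p)$ be the number of points of $\ell_p\cap T$. This number is finite by Lemma \ref{leading}. Partition $U$ into countably many Borel sets $E_j$, each lying in a foliated chart with transversal $T_j$. For $p'\in T_j$, let $I_j(p')$ be the integral of $\rho^{-1}dA$ over the part of $E_j$ in the plaque through $p'$. Then
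$$
I(\ell)=\sum_j\sum_{p'\in\ell\cap T_j}I_j(p'),\qquad\int_{T_j}I_j\,\sigma=\vol(E_j),
$$
the second equality by Lemma \ref{invariant} and Fubini's theorem. The set of pairs $(p,p')\in T\times T_j$ on a common leaf is a countable disjoint union of graphs of holonomy maps restricted to Borel sets. These maps preserve $\sigma$. Changing variables on each graph gives
$$
\int_T\frac{I(\ell_p)}{\nu(p)}\,\sigma
=\sum_j\int_{T_j}I_j(p')\Big(\sum_{p\in\ell_{p'}\cap T}\frac1{\nu(p)}\Big)\sigma\leq\vol(M),
$$
because the inner sum is $0$ or $1$. Hence $\ell_p$ is compact for almost every $p\in T$. Countably many charts cover $U$, and (I) follows.

(II) Let $\ell$ be a compact leaf. By Lemma \ref{invariant}, the linear holonomy makes its normal bundle a flat unitary line bundle. So $\ell\cdot\ell=0$ and $c_1(M,J)\cdot\ell=\chi(\ell)$. On $U$ the operator $\mubar$ induces an isomorphism of complex line bundles $\Lambda^{1,0}/\C\theta\to\Lambda^{0,2}$. Over $\ell$ the first bundle is the cotangent bundle of $\ell$, of degree $-\chi(\ell)$. The second has degree $c_1(M,J)\cdot\ell=\chi(\ell)$. Therefore $\chi(\ell)=0$.
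\end{proof}

\begin{cor}\label{canonical}
Let $(M,J)$ be a compact connected almost complex $4$-manifold, tamed by a symplectic form $\omega$ whose class is a multiple of $c_1(M,J)$. If $h^-_J\geq6$, then $J$ is integrable.
\end{cor}
\begin{proof}
Otherwise $U\neq\emptyset$, and Theorem \ref{rigidity} provides a compact leaf $\ell$ with $c_1(M,J)\cdot\ell=0$. This contradicts $\int_\ell\omega>0$.
\end{proof}

\begin{rem}
Theorem \ref{rigidity} describes $J$ on the set $U$ only. We do not claim that the tori extend to a fibration of $M$.
\end{rem}

\section{Non-integrable almost complex structures with $h^-_J=5$ on a surface of general type}\label{sharp}
Let $z\cdot z'=\sum z_jz'_j$ be the standard complex bilinear form on $\C^5$, and let $Q(z)=z\cdot z$. Choose a quartic form $H$ with {\em real} coefficients such that
$$
S=\{Q=H=0\}\subset\C P^4
$$
is a transverse intersection. This is possible by Bertini's theorem, since real quartics are Zariski dense. The surface $S$ is connected, has degree $8$ and lies in no hyperplane. By adjunction its canonical bundle is $\mathcal O(1)$.

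We shall deform $S$ to the set of points $[z]$ at which the real line through $[z]$ and $[\overline z]$ is tangent to the quartic hypersurface defined by
$$
G=Q^2+\varepsilon H,\qquad\varepsilon\in\R .
$$
For $z\neq0$, define a number $c(z)$ and a complex linear form $v_z$ on $\C^5$ by
$$
c(z)=\frac{dH_z(\overline z)}{4|z|^2},\qquad v_z(X)=dH_z(X)-4c(z)\,z\cdot X .
$$
For $\lambda\in\C^*$ we have $c(\lambda z)=\lambda^2c(z)$ and $v_{\lambda z}=\lambda^3v_z$. Hence
$$
S_\varepsilon=\{[z]\in\C P^4\ \vert\ Q+\varepsilon c=0,\ \ H+\varepsilon c^2=0\}
$$
is the zero set of a smooth section of $\mathcal O(2)\oplus\mathcal O(4)$. This section is transverse to zero when $\varepsilon=0$. So for small $\varepsilon$ the $S_\varepsilon$ form a smooth isotopy of submanifolds starting at $S_0=S$, and we use it to identify them with $S$.

Let $C_\varepsilon\subset\C^5\setminus\{0\}$ be the cone over $S_\varepsilon$. On $C_\varepsilon$ the form $v_z$ is non-zero and the vectors $z,\overline z$ are independent. Indeed, this holds for $\varepsilon=0$, because $dQ,dH$ are independent and $Q$ has no non-zero real root, and it persists for small $\varepsilon$. Substituting the equations of $S_\varepsilon$, we find that on $C_\varepsilon$
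\begin{equation}\label{tangent}
G(z)=0,\qquad dG_z=\varepsilon v_z,\qquad v_z(z)=v_z(\overline z)=0 .
\end{equation}
Furthermore $T_zC_\varepsilon\subset\ker v_z$. For $\varepsilon\neq0$ this follows from \eqref{tangent}, and for $\varepsilon=0$ from the vanishing of $Q$ and $H$ on $C_0$. Define a complex $2$-form on $C_\varepsilon$ by
$$
\Omega_z(X,Y)=\det(z,\overline z,X,Y,e),\qquad\hbox{where } v_z(e)=1 .
$$
It does not depend on $e$, since $\ker v_z$ has dimension $4$.

\begin{lemma}\label{structure}
For small $\varepsilon$ there is an almost complex structure $J_\varepsilon$ on $S_\varepsilon$ whose $(2,0)$-forms are spanned by the pull-backs of $\Omega$ under local sections of $C_\varepsilon\to S_\varepsilon$. It depends smoothly on $\varepsilon$, and $J_0$ is the complex structure of $S$.
\end{lemma}
\begin{proof}
The form $\Omega$ is pulled back from an area form on the complex plane $\ker v_z/(\C z+\C\overline z)$. So $\Omega\wedge\Omega=0$, and $\Omega$ is annihilated by the tangent vectors of the $\C^*$-orbits. The map $z\mapsto\lambda z$ pulls $\Omega$ back to $\overline\lambda\Omega$. Hence $\Omega$ determines a line of complex $2$-forms at each point of $S_\varepsilon$.

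For $\varepsilon=0$ we have $T_zC_0=\ker v_z\cap\ker dQ_z$ and $dQ_z(\overline z)\neq0$. Thus $\ker v_z=T_zC_0\oplus\C\overline z$, and the line is $\Lambda^{2,0}(S)$. The condition $\Omega\wedge\overline\Omega>0$ on $S_\varepsilon$ persists for small $\varepsilon$, and (F3) applies.
\end{proof}

Now fix a small $\varepsilon\neq0$. Let $T$ be the symmetric complex $4$-linear form with $T(z,z,z,z)=G(z)$; it has real coefficients. We replace $v$ by $\frac\varepsilon4v$, which only multiplies $\Omega$ by a real constant. By \eqref{tangent}, on $C_\varepsilon$ we then have
$$
v_z=T(z,z,z,\cdot).
$$
The number $T(z,z,\overline z,\overline z)$ is real. For $\varepsilon=0$ it equals $\frac13(|Q|^2+2|z|^4)$, so we may assume that it is positive. Choose local sections $z$ of $C_\varepsilon\to S_\varepsilon$ with
$$
T(z,z,\overline z,\overline z)=1 .
$$
Two such sections differ by a function of modulus one, which leaves $z\,\Omega$ unchanged. Therefore
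$$
\Psi=z\,\Omega
$$
is a global $\C^5$-valued $(2,0)$-form on $(S_\varepsilon,J_\varepsilon)$.

\begin{lemma}\label{imaginary}
Let $\Xi=\frac12\det(z,\overline z,dz,dz,d\overline z)$, where $1$-forms are multiplied by the wedge product in the order shown. Then
$$
d\Psi=\tfrac13\big(z\,\overline\Xi-\overline z\,\Xi\big).
$$
In particular, $\re\Psi$ is closed.
\end{lemma}
\begin{proof}
Put $p=T(z,z,\overline z,\cdot)$ and $p'=T(z,\overline z,\overline z,\cdot)$. Then $p(z)=p'(\overline z)=0$ and $p(\overline z)=p'(z)=1$. So $\ker p\cap\ker p'$ is a complement of $\C z+\C\overline z$, and $v$ is non-zero on it. Choose a local frame $e_1,e_2,e_3$ of this complement with
$$
v(e_1)=v(e_2)=0,\qquad v(e_3)=1,\qquad\det(z,\overline z,e_1,e_2,e_3)=1 .
$$
Since $v(dz)=0$, we can write
\begin{align*}
dz&=Az+B\overline z+\varphi^1e_1+\varphi^2e_2,\\
d\overline z&=B'z+A'\overline z+\psi^1e_1+\psi^2e_2+\psi^3e_3,\\
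de_j&=\omega^1_je_1+\omega^2_je_2+\omega^3_je_3\pmod{z,\overline z},
\end{align*}
with complex $1$-forms as coefficients. In this notation $\Omega=\varphi^1\wedge\varphi^2$.

Differentiating $T(z,z,\overline z,\overline z)=1$, $T(z,z,z,\overline z)=0$ and $T(z,z,z,e_3)=1$ gives, respectively,
$$
A+A'=0,\qquad 3B+\psi^3=0,\qquad\omega^3_3=-3A\pmod{\varphi^1,\varphi^2}.
$$
For the last equation we used $p(e_3)=0$. Differentiating the determinant gives $A+A'+\omega^1_1+\omega^2_2+\omega^3_3=0$. Therefore
$$
(\omega^1_1+\omega^2_2)\wedge\Omega=3A\wedge\Omega .
$$
For $k=1,2$, the $e_k$-component of $d(dz)=0$ is
$$
d\varphi^k=A\wedge\varphi^k+B\wedge\psi^k+\varphi^1\wedge\omega^k_1+\varphi^2\wedge\omega^k_2 .
$$
With $\Gamma=\psi^1\wedge\varphi^2+\varphi^1\wedge\psi^2$, it follows that
$$
d\Omega=(2A-\omega^1_1-\omega^2_2)\wedge\Omega+B\wedge\Gamma=-A\wedge\Omega+B\wedge\Gamma .
$$
Hence
$$
d\Psi=dz\wedge\Omega+z\,d\Omega=\overline z\,B\wedge\Omega+z\,B\wedge\Gamma
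=-\tfrac13\big(\overline z\,\psi^3\wedge\Omega+z\,\psi^3\wedge\Gamma\big).
$$
Finally, expanding the determinants in our frame gives $\Xi=\psi^3\wedge\Omega$ and
$$
\overline\Xi=\tfrac12\det(\overline z,z,d\overline z,d\overline z,dz)
=-\psi^2\wedge\psi^3\wedge\varphi^1-\psi^3\wedge\psi^1\wedge\varphi^2=-\psi^3\wedge\Gamma .
$$
This proves the formula, whose right-hand side is purely imaginary.
\end{proof}

\begin{theorem}\label{five}
For all small $\varepsilon\neq0$:
\begin{enumerate}
\item[(I)] $J_\varepsilon$ is tamed by a symplectic form in the class $-c_1(S,J_\varepsilon)$, and there is no embedded $J_\varepsilon$-holomorphic torus of self-intersection zero;
\item[(II)] $J_\varepsilon$ is not integrable;
\item[(III)] $h^-_{J_\varepsilon}=5$.
\end{enumerate}
\end{theorem}
\begin{proof}
(I) The normalized Fubini--Study form of $S$ represents $c_1(\mathcal O(1))=-c_1(S,J_\varepsilon)$, and it tames $J_\varepsilon$ for small $\varepsilon$. By adjunction, $c_1$ would vanish on an embedded $J_\varepsilon$-holomorphic torus of self-intersection zero. Such a torus would have zero symplectic area, which is impossible.

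(II) Suppose that $J_\varepsilon$ is integrable. Then $d\Psi=0$ by Lemma \ref{basic}. Since $z$ and $\overline z$ are independent, Lemma \ref{imaginary} gives $\psi^3\wedge\Omega=\Xi=0$. The linear form $\overline v=T(\overline z,\overline z,\overline z,\cdot)$ annihilates $z$ and $\overline z$. So the conjugate of $\psi^3=v(d\overline z)$ is
$$
\overline v(dz)=\overline v(e_1)\varphi^1+\overline v(e_2)\varphi^2 .
$$
Thus $\psi^3$ has type $(0,1)$, and $\psi^3\wedge\Omega=0$ forces $\overline v(e_1)=\overline v(e_2)=0$. In other words, $\overline v$ is a multiple of $v$ at every point. The line bundle spanned by $v$ is then isomorphic to its conjugate, so its first Chern class is torsion. But $z^{\otimes3}\mapsto v_z$ identifies this bundle with the restriction of $\mathcal O(-3)$, and $c_1(\mathcal O(1))^2[S_\varepsilon]=8$. This is a contradiction.

(III) By Lemma \ref{imaginary}, the five components of $\Psi$ belong to $\mathcal V_{J_\varepsilon}$. They are linearly independent because $S_\varepsilon$, being close to $S$, lies in no hyperplane. So $h^-_{J_\varepsilon}\geq5$. By (I), (II) and Corollary \ref{canonical}, $h^-_{J_\varepsilon}\leq5$.
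\end{proof}

\begin{thebibliography}{99}
\bibitem{ATZ} D. Angella, A. Tomassini, W. Zhang, On cohomological decomposability of almost-K\"ahler structures, {\em Proc. Amer. Math. Soc.} {\bf 142} (2014), 3615--3630.
\bibitem{AKS} N. Aronszajn, A. Krzywicki, J. Szarski, A unique continuation theorem for exterior differential forms on Riemannian manifolds, {\em Ark. Mat.} {\bf 4} (1962), 417--453.
\bibitem{BZ} L. Bonthrone, W. Zhang, $J$-holomorphic curves from closed $J$-anti-invariant forms, arXiv:1808.09356.
\bibitem{D} S. K. Donaldson, Two-forms on four-manifolds and elliptic equations, in {\em Inspired by S. S. Chern}, Nankai Tracts Math. {\bf 11}, World Scientific, 2006, 153--172.
\bibitem{DLZ1} T. Dr\u{a}ghici, T.-J. Li, W. Zhang, Symplectic forms and cohomology decomposition of almost complex four-manifolds, {\em Int. Math. Res. Not.} (2010), no. 1, 1--17.
\bibitem{DLZ2} T. Dr\u{a}ghici, T.-J. Li, W. Zhang, On the $J$-anti-invariant cohomology of almost complex $4$-manifolds, {\em Q. J. Math.} {\bf 64} (2013), 83--111.
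\bibitem{FM} R. Friedman, J. W. Morgan, {\em Smooth four-manifolds and complex surfaces}, Springer, 1994.
\bibitem{HT} R. Hind, A. Tomassini, On the anti-invariant cohomology of almost complex manifolds, arXiv:1908.03016.
\bibitem{Hu} C. Hummel, {\em Gromov's compactness theorem for pseudo-holomorphic curves}, Progr. Math. {\bf 151}, Birkh\"auser, 1997.
\bibitem{K} B. Kruglikov, Nijenhuis tensors in pseudoholomorphic curves neighborhoods, arXiv:math/0105130.
\bibitem{LU} M. Lejmi, M. Upmeier, An integrability theorem for almost-K\"ahler structures using $J$-anti-invariant two-forms on four-manifolds, arXiv:1507.00282.
\bibitem{LZ} T.-J. Li, W. Zhang, Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds, {\em Comm. Anal. Geom.} {\bf 17} (2009), 651--683.
\bibitem{TWZZ} Q. Tan, H. Wang, Y. Zhang, P. Zhu, On cohomology of almost complex $4$-manifolds, arXiv:1112.0768.
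\bibitem{TWZ} Q. Tan, H. Wang, J. Zhou, A note on the deformations of almost complex structures on compact four-manifolds, arXiv:1411.4103.
\end{thebibliography}
\end{document}
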